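\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{context}[theorem]{Context}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\fI{\mathfrak{I}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\uX{\underline{X}}
\newcommand\ux{\underline{x}}
\newcommand\uU{\underline{U}}
\newcommand\uV{\underline{V}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title{A short constructive proof of Zariski Main Theorem}
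\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zariski Main Theorem in the algebraic form due to
Peskine. It applies to arbitrary commutative rings and is valid in Bishop's
constructive mathematics. The required element is obtained in one step, by
applying a linear form to a determinant. The tools are division by monic
polynomials, Cramer's rule, and Hilbert's basis theorem for polynomials over
$\ZZ$. No induction on the number of generators is needed, and no conductor,
prime ideal or dynamical substitute for prime ideals occurs. The proof also
gives degree bounds, and the structure theorem for quasi-finite algebras
follows in a few lines.
\end{abstract}

\noindent{\bf Keywords.} Zariski Main Theorem, Bezoutian, Quasi-finite
algebras, Constructive Mathematics

\tableofcontents

\section{Introduction}

We reason constructively, in the sense of Bishop (see \cite{LQ,MRR}). Rings are
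commutative, and we assume no test for equality in a ring or for membership in
an ideal. The proofs can be read without change in classical mathematics.

\medskip
Zariski Main Theorem (ZMT) produces integral elements from equations that are
monic only modulo an ideal. The following test case comes from Alonso, Coquand
and Lombardi \cite{ACL}. Let $A$ be the local ring of $\QQ[a,b]$ at the origin
and let $B=A[x,y]$, where
\begin{equation}\label{eqExample}
x=a-bxy-2bx^2,\qquad y=b-ax^2-axy-by^2 .
\end{equation}
Modulo $\gen{a,b}$ these equations read $x=y=0$. The problem is to find
$s\in1+\gen{a,b}B$ such that $s$, $sx$ and $sy$ are integral over $A$. We solve
it in section~\ref{secExample} with a $2\times2$ determinant. The general
statement is the main theorem of \cite{ACL}.

\begin{theorem}[ZMT \`a la Peskine, {\cite[Theorem 1.3]{ACL}}]\label{thZMT}
Let $\fI$ be an ideal of a ring $A$ and $B=A[x_1,\dots,x_n]$ an $A$-algebra of
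finite type. If $B/\fI B$ is finite over $A/\fI$, one can find $s\in1+\fI B$
such that $s,sx_1,\dots,sx_n$ are integral over $A$.
\end{theorem}

There are two standard routes to this result. That of Grothendieck \cite{EGA}
goes through the cohomology of projective schemes and the theorem on formal
functions. That of Peskine \cite{Peskine}, extended by Evans \cite{Evans} and
presented in \cite{Hochster,Raynaud,Stacks}, is an induction on $n$. Its main
step studies the conductor of a finite extension of $A[x]$ and shows that $x$ is
transcendental modulo the minimal primes of this conductor. The constructive
proof in \cite{ACL} follows the second route, with subresultants and strong
transcendence in place of minimal primes. It takes about twenty auxiliary
statements. It is the basis of the constructive treatment of the Multivariate
Hensel Lemma \cite[section 4]{ACL} and of \'etale algebras \cite{Coquand}.

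We deal with all the generators at once, by proving a statement about modules
in which integrality is not mentioned.

\begin{theorem}[ZMT, linear version]\label{thLinear}
Under the hypotheses of Theorem~\ref{thZMT} there is a finitely generated
$A$-submodule $F$ of $B$, containing $1$, with the following property. For all
$b_1,\dots,b_r\in B$ one can find $s\in1+\fI B$ such that
$sb_1,\dots,sb_r\in F$.
\end{theorem}

The point is that $F$ is fixed before the $b_k$ are given. So we may ask that
$s$ and the $sx_i$ multiply $F$ into itself, and this gives
Theorem~\ref{thZMT}. The module $F$ is generated by $1$ and the coefficients of
a Bezoutian determinant $\Delta$, and $s$ is the value at $\Delta$ of a suitable
linear form.

The ingredients are classical. Pairing a Bezoutian with a linear form, the
residue, underlies the duality of Tate \cite[Appendix]{MR} and Scheja--Storch
\cite{SS} for \emph{finite} complete intersections. Expansion in geometric
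series is a standard way of computing residues, see e.g.\ \cite{CDS}. Our use of
Hilbert's theorem on a sequence of homogeneous elements is the device behind the
Artin--Rees lemma, in the form used by Perdry \cite{Perdry} for Krull's
intersection theorem. What we have not met elsewhere is their combination: when
$B$ is not finite the residue may fail to exist over $A$, but any finite number
of its defining equations can be solved, and this is enough for ZMT. Hilbert's
theorem, which \cite{ACL} does not use, is applied only to a polynomial ring
over $\ZZ$, so it puts no restriction on $A$ or $\fI$.

\medskip
The paper is organized as follows.

\smallskip
Section~\ref{secCrucial} recalls two textbook facts and constructs the linear
form.

\smallskip
Section~\ref{secGeneral} completes the proof of Theorems~\ref{thLinear}
and~\ref{thZMT}. Section~\ref{secExample} adds degree bounds and treats the
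example.

\smallskip
Section~\ref{secQF} deduces two other usual forms of ZMT: the one for an
isolated part of the fibre (Theorem~\ref{thIsolated}) and the global one for
quasi-finite algebras (Theorem~\ref{thGlobal}).

\section{A crucial lemma on linear forms}\label{secCrucial}

\subsection{Two basic tools}

\begin{lemma}[determinant trick, {\cite[Proposition 2.4]{AM}}]\label{lemDet}
Let $B$ be an $A$-algebra and $F\subseteq B$ an $A$-submodule generated by $r$
elements and containing $1$. Each $z\in B$ such that $zF\subseteq F$ is a root
of a monic polynomial of degree $r$ over $A$.
\end{lemma}

\begin{lemma}[Hilbert's basis theorem]\label{lemHilbert}
Let $R$ be a polynomial ring over $\ZZ$ in finitely many indeterminates. In any
sequence $v_0,v_1,\dots$ of vectors of $R^q$, one can find a term $v_N$ which is
an $R$-linear combination of the preceding ones.
\end{lemma}

For $q=1$ this follows from the constructive basis theorem of Richman and
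Seidenberg: an ascending sequence of finitely generated ideals of $R$ has two
equal consecutive terms (\cite{Richman,Seidenberg}, \cite[Chapter VIII]{MRR}).
For any $q$, write the vectors as linear forms in $q$ new indeterminates, apply
the case $q=1$, and keep the terms of degree one in these indeterminates.

\subsection{Crucial lemma}

\begin{context}\label{context}
Let $\fI$ be an ideal of $A$ and $A[\uX]=A[X_1,\dots,X_n]$. For $i=1,\dots,n$ we
are given
\[
f_i=p_i-g_i,\qquad p_i\in A[X_i]\text{ monic of degree }m_i\geq1,\qquad
g_i\in\fI A[\uX].
\]
The degrees of the $g_i$ are arbitrary. For $\beta\in\NN^n$ we write
$|\beta|=\sum\beta_i$, $p^\beta=\prod p_i^{\beta_i}$, and so on.
\end{context}

The polynomials $X_i^jp_i^k$ with $0\le j<m_i$ and $k\geq0$ are monic, and there
is exactly one in each degree, so they form a basis of $A[X_i]$. Hence the
products $X^\alpha p^\beta$, with $\alpha_i<m_i$ for all $i$ and
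$\beta\in\NN^n$, form a basis of $A[\uX]$. We denote by $c_\beta(h)$ the
coordinate of $h\in A[\uX]$ on $X_1^{m_1-1}\cdots X_n^{m_n-1}p^\beta$.
Multiplication by $p_i$ shifts this basis. So, $e_i$ being the $i$-th unit
vector,
\begin{equation}\label{eqShift}
c_\beta(p_ih)=c_{\beta-e_i}(h)\ \text{ if }\beta_i>0,\qquad
c_\beta(p_ih)=0\ \text{ if }\beta_i=0 .
\end{equation}

\begin{proposition}[crucial lemma]\label{propCrucial}
In Context~\ref{context}, let $E$ be a finite set of monomials in $\uX$. There
is an $A$-linear form $\lambda:A[\uX]\to A$ such that
\begin{enumerate}
\item $\lambda(h)\equiv c_0(h)\bmod\fI$ for all $h\in A[\uX]$,
\item $\lambda(f_i\mu)=0$ for $i=1,\dots,n$ and all $\mu\in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat the generic case, where the non-leading coefficients of
the $p_i$ are indeterminates $\uU$, the coefficients of the $g_i$ are
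indeterminates $\uV$, $A=\ZZ[\uU,\uV]$ and $\fI=\gen{\uV}$. Indeed a linear form
is given by its values on the monomials, and specializing these values sends
$c_0$ to $c_0$ and preserves both properties. For $k\geq0$ put
\[
\lambda_k(h)=\sum_{|\beta|\leq k}c_\beta(g^\beta h).
\]
Each $\lambda_k$ satisfies item~\emph{1}. By \eqref{eqShift} we have
$\lambda_k(p_ih)=\sum_{|\beta|<k}c_\beta(g^\beta g_ih)$. Subtracting
$\lambda_k(g_ih)$ gives
\[
\lambda_k(f_ih)=-\sum_{|\beta|=k}c_\beta(g^\beta g_ih).
\]
The forms $c_\beta$ send monomials in $\uX$ to $\ZZ[\uU]$. So the entries of the
vector
\[
v_k=\bigl(\lambda_k(f_i\mu)\bigr)_{1\leq i\leq n,\ \mu\in E}
\]
are homogeneous of degree $k+1$ in $\uV$. Lemma~\ref{lemHilbert} gives a
relation $v_N=\sum_{k<N}a_kv_k$ with $a_k\in A$. Keeping its part of degree
$N+1$ in $\uV$, we may take $a_k$ homogeneous of degree $N-k>0$, so that
$a_k\in\fI$. Then $\lambda=\lambda_N-\sum_{k<N}a_k\lambda_k$ satisfies both
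items.
\end{proof}

\noindent\emph{Remark.} The formula for $\lambda_k$ is found by expanding the
residue of $h/(f_1\cdots f_n)$ with $1/f_i=\sum_j g_i^j/p_i^{j+1}$ and cutting
the series at order $k$. The proof does not use this interpretation.

\section{Proof of ZMT}\label{secProof}

\subsection{The general case}\label{secGeneral}

\begin{proof}[Proof of Theorem~\ref{thLinear}]
\emph{The equations.}
By Lemma~\ref{lemDet} applied to $B/\fI B$, there are monic polynomials
$p_i\in A[X_i]$ of degrees $m_i\geq1$ such that $p_i(x_i)\in\fI B$. Write
$p_i(x_i)=g_i(\ux)$ with $g_i\in\fI A[\uX]$, and put $f_i=p_i-g_i$. We are in
Context~\ref{context}, and $f_i(\ux)=0$.

\smallskip\noindent\emph{The module $F$.}
In $B[\uX]$ we can write
\[
p_i(X_i)-p_i(x_i)=q_i\cdot(X_i-x_i),\qquad
g_i(\uX)-g_i(\ux)=\sum\nolimits_jG_{ij}\cdot(X_j-x_j),
\]
with $q_i\in B[X_i]$ monic of degree $m_i-1$ and $G_{ij}\in\fI B[\uX]$. Let
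\[
M=\mathrm{diag}(q_1,\dots,q_n)-(G_{ij}),\qquad \Delta=\det M\in B[\uX].
\]
Since $f_i=\sum_jM_{ij}\cdot(X_j-x_j)$, Cramer's rule shows that each
$\Delta\cdot(X_j-x_j)$ lies in the ideal generated by the $f_i$. Therefore
\begin{equation}\label{eqCramer}
\Delta\cdot\bigl(h-h(\ux)\bigr)\in\gen{f_1,\dots,f_n}B[\uX]
\qquad\text{for all }h\in A[\uX].
\end{equation}
Let $F\subseteq B$ be the $A$-module generated by $1$ and the coefficients of
$\Delta$.

\smallskip\noindent\emph{The element $s$.}
Given $b_1,\dots,b_r\in B$, write $b_k=h_k(\ux)$ with $h_k\in A[\uX]$. By
\eqref{eqCramer} there is a finite set $E$ of monomials such that each
$\Delta\cdot(h_k-b_k)$ is a $B$-linear combination of the $f_i\mu$, $\mu\in E$.
Take $\lambda$ as in Proposition~\ref{propCrucial}, extend $\lambda$ and $c_0$
to $B$-linear forms $B[\uX]\to B$, and put
\[
s=\lambda(\Delta).
\]
As $\lambda$ vanishes at $\Delta\cdot(h_k-b_k)$, we get
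$sb_k=\lambda(\Delta h_k)$. This element lies in $F$, because $\Delta h_k$ has
its coefficients in $F$ and $\lambda$ sends monomials to scalars from $A$.

Finally, $q_1\cdots q_n$ has degree $<m_i$ in each $X_i$, and its coefficient on
$X_1^{m_1-1}\cdots X_n^{m_n-1}$ is $1$. So
\[
s\equiv c_0(\Delta)\equiv c_0(q_1\cdots q_n)=1\mod\fI B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thZMT}]
Apply Theorem~\ref{thLinear} to the elements $u,ux_1,\dots,ux_n$, where $u$ runs
through a finite set of generators of $F$. Then $sF\subseteq F$ and
$sx_iF\subseteq F$. By Lemma~\ref{lemDet}, $s$ and the $sx_i$ are integral over
$A$.
\end{proof}

\noindent\emph{Remark.} The variant \cite[Theorem 3.1]{ACL}, where $B$ is only
finite over $A[x_1,\dots,x_n]$, follows by adding module generators of $B$ to
the list of the $x_i$.

\subsection{Degree bounds and an example}\label{secExample}

Counting degrees tells us which set $E$ to take. We keep the above notation,
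assume that the $p_i$ and $g_i$ have total degree $\leq d$, and put
$\delta=n(d-1)$. Let $B_k$ be the $A$-module generated by the $x^\alpha$ with
$|\alpha|\leq k$. Say that an element of $B[\uX]$ has \emph{weight} $\leq k$ if
it is an $A$-linear combination of terms $x^\alpha X^\gamma$ with
$|\alpha|+|\gamma|\leq k$. If $h\in A[\uX]$ has degree $\leq k+1$, substituting
the variables one at a time gives $h-h(\ux)=\sum_jH_j\cdot(X_j-x_j)$ with $H_j$
of weight $\leq k$. In particular we can choose the entries of $M$ of weight
$\leq d-1$, and we do so.

\begin{proposition}\label{propBounds}
Let $\lambda$ be as in Proposition~\ref{propCrucial}, with $E$ the set of
monomials of degree $\leq\delta-d$. Then $s=\lambda(\Delta)\in1+\fI B$ satisfies
$sB_{\delta+1}\subseteq B_\delta$. Hence $s$ is a polynomial of degree
$\leq n(d-1)$ in $\ux$, and $s,sx_1,\dots,sx_n$ are roots of monic polynomials
of degree $\binom{nd}{n}$ over $A$.
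\end{proposition}

\begin{proof}
We have $s\in 1+\fI B$ as before. Let $h$ be a monomial of degree
$\leq\delta+1$. The cofactors of $M$ have weight $\leq\delta-d+1$, so Cramer's
rule gives $\Delta\cdot(h-h(\ux))=\sum_iQ_if_i$ with $Q_i$ of weight
$\leq2\delta-d+1$. For a term $x^\alpha X^\gamma$ of $Q_i$, either
$|\gamma|\leq\delta-d$, and then $\lambda(X^\gamma f_i)=0$, or
$|\alpha|\leq\delta$. Thus $\lambda(Q_if_i)\in B_\delta$. The coefficients of
$\Delta$ are also in $B_\delta$, so
$s\,h(\ux)=\lambda(\Delta h)-\sum_i\lambda(Q_if_i)\in B_\delta$. Now apply
Lemma~\ref{lemDet} to $B_\delta$, which has
$\binom{n+\delta}{n}=\binom{nd}{n}$ generators.
\end{proof}

\noindent{\bf Algorithm.} Given $n$, $d$ and the $m_i$, compute the generic
vectors $v_0,v_1,\dots$ for this set $E$ until one of them is a combination of
its predecessors. This can be tested in a polynomial ring over $\ZZ$
\cite{Richman}. One obtains $\lambda$, and then a formula for $s$ which is valid
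for all $A$, $\fI$ and $B$. No test is made in $A$ or in $B$.

\medskip
We return to the system \eqref{eqExample}. Here $\fI=\gen{a,b}$,
\[
f_1=X-a+bXY+2bX^2,\qquad f_2=Y-b+aX^2+aXY+bY^2,
\]
$p_1=X$, $p_2=Y$, and $c_0$ is the constant term. As $d=\delta=2$, we have
$E=\{1\}$. A suitable form is visible at once: $\lambda(1)=1$, $\lambda(X)=a$,
$\lambda(Y)=b$, and $\lambda=0$ on all other monomials. With $v=1+by$ and
$w=1+2bx+by$ we find
\[
M=\begin{bmatrix}w+2bX&bX\\ a(x+y+X)&v+aX+bY\end{bmatrix},\qquad
\Delta=vw+\bigl(a(1+bx)+2bv\bigr)X+bwY+\cdots,
\]
where the omitted terms have degree $2$ in $X,Y$. So the problem is solved by
\[
s=vw+a^2(1+bx)+2abv+b^2w .
\]
As Proposition~\ref{propBounds} predicts, $sx$ and $sy$ are again of degree $2$
in $x,y$. Indeed \eqref{eqExample} gives $sx=avw+a^3$ and $sy=bvw+2ab^2-a^3$.

\section{Isolated points and quasi-finite algebras}\label{secQF}

In this section $B=A[x_1,\dots,x_n]$. We first weaken the hypothesis of
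Theorem~\ref{thZMT}, asking only that an open part of the fibre be finite.

\begin{theorem}[ZMT, isolated part of the fibre]\label{thIsolated}
Let $\fI$ be an ideal of $A$, $t\in B$ and $B'=B[1/t]$. If $B'/\fI B'$ is finite
over $A/\fI$, one can find $s\in tB$, with image $1$ in $B'/\fI B'$, such that
$s,sx_1,\dots,sx_n$ are integral over $A$.
\end{theorem}

\begin{proof}
Theorem~\ref{thLinear} applies to $B'$ and gives a module $F\subseteq B'$.
Choose $k$ such that $t^kF$ is contained in the image of $tB$, and let
$F'=A\cdot1+t^kF$. Use the property of $F$ for the elements $u/t^k$ and
$ux_i/t^k$, where $u$ runs through generators of $F'$. We get
$s'\in1+\fI B'$ such that $s'$ and the $s'x_i$ multiply $F'$ into
$t^kF\subseteq F'$. So they are integral over $A$, and $s'=s'\cdot1$ is the
image of some $s\in tB$. Let $z$ be one of $s,sx_1,\dots,sx_n$. We have
$t^eP(z)=0$ in $B$ for some $e$ and some monic $P\in A[T]$. Since $z\in tB$,
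this gives the monic equation $z^eP(z)=0$.
\end{proof}

We shall clear denominators in the usual way. Let $S$ be a monoid of $A$ and
let $z\in B$ become integral over $S^{-1}A$ in $S^{-1}B$. Then
$az^k+a_1z^{k-1}+\dots+a_k=0$ in $B$ for some $k\geq1$, $a\in S$ and $a_j\in A$.
Multiplying by $a^{k-1}$ shows that $az$ is integral over $A$.

\medskip\noindent\emph{Remark.} In classical mathematics
Theorem~\ref{thIsolated} gives the pointwise statement
\cite[Tag 00Q9]{Stacks}. Suppose that $B$ is quasi-finite over $A$ at a prime
$\fq$ lying over $\fp$. Then $B_\fp[1/t]/\fp B_\fp[1/t]$ is finite over
$A_\fp/\fp A_\fp$ for some $t\notin\fq$. Applying the theorem over $A_\fp$ and
clearing denominators, we get $s\notin\fq$ such that $s$ and the $sx_i$ lie in
the integral closure $C$ of $A$ in $B$. Thus $C[1/s]=B[1/s]$.

\medskip
For the global form we take quasi-finiteness in the concrete sense of
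\cite[Proposition 5.2, item 2]{ACL}. Given $a_1,\dots,a_\ell\in A$ and a finite
subset $J$ of $\{1,\dots,\ell\}$, put $\fa_J=\gen{a_j:j\in J}$ and
$\pi_J=\prod_{j\notin J}a_j$. The algebra $B$ is \emph{quasi-finite} if the
$a_j$ can be chosen so that, for each $J$, the ring $(B/\fa_JB)[1/\pi_J]$ is
integral, hence finite, over $(A/\fa_J)[1/\pi_J]$.

\begin{theorem}[ZMT \`a la Raynaud, {\cite{Raynaud}, \cite[Theorem 5.3]{ACL}}]
\label{thGlobal}
If $B$ is quasi-finite over $A$, there is a finite family $(s_J)$, generating
the unit ideal of $B$, such that all $s_J$ and $s_Jx_i$ are integral over $A$.
Consequently $C[1/s_J]=B[1/s_J]$ for every subalgebra $C$ of $B$ containing
these elements, for instance for the finite $A$-algebra that they generate.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thZMT} to $A[1/\pi_J]\to B[1/\pi_J]$ and the ideal generated
by $\fa_J$. After clearing denominators we have $s_J\in\pi_J^{\NN}+\fa_JB$ with
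$s_J$ and the $s_Jx_i$ integral over $A$. Let $\fc$ be the ideal of $B$
generated by all the $s_J$. Then
\begin{equation}\label{eqCut}
\pi_J\in\sqrt{\fc+\fa_JB}\qquad\text{for each }J.
\end{equation}
For any ideal $\fb$ of $B$, the relations $ua\in\sqrt\fb$ and
$u\in\sqrt{\fb+aB}$ imply $u\in\sqrt\fb$, since a power of $u$ lies in
$\fb+uaB$. Use this with $a=a_\ell$ on the relations \eqref{eqCut} for $J$ and
$J\cup\{\ell\}$, where $\ell\notin J$. The result is \eqref{eqCut} for the
shorter list $a_1,\dots,a_{\ell-1}$, with the same $\fc$. After $\ell$ steps the
list is empty and $1\in\sqrt\fc$.
\end{proof}

\end{document}
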